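\documentclass[11pt,reqno,tbtags]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{problem}{Problem}
\numberwithin{equation}{section}

\newcommand\E{\operatorname{\mathbb E}}
\renewcommand\P{\operatorname{\mathbb P}}
\newcommand\eps{\varepsilon}
\newcommand\bbT{\mathbb T}
\newcommand\cM{\mathcal M}
\newcommand\cC{\mathcal C}
\newcommand\cD{\mathcal D}
\newcommand\cK{\mathcal K}
\newcommand\diam{\operatorname{diam}}
\newcommand\dd{\,\textup{d}}

\title[Large deviations for the minimum spanning tree]
{Large deviations and precise logarithmic tail asymptotics for the
minimum spanning tree of the complete graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

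\begin{document}

\begin{abstract}
Let $M_n$ be the minimum spanning tree of the complete graph on $n$
vertices with independent uniform weights. We prove a large deviation
principle in the Gromov--Hausdorff topology for $M_n$ at every scale
above the typical scale $n^{1/3}$, up to and including $n$, and also for
the scaling limit of $M_n$. The rate is an explicit function of total
length. As a consequence, the diameter, the height and the distance
between two given vertices each exceed $k$ with probability
$\exp[-(\sqrt2/3+o(1))k^{3/2}n^{-1/2}]$ when $n^{1/3}\ll k\ll n$. The main
step is to show that the cheapest way for Kruskal's algorithm to produce
a long subtree is to complete all of it at one moment.
\end{abstract}

\maketitle

\section{Introduction}

The right tails of distances in a uniform random tree are well
understood. Fill and Janson \cite{FJ} found their precise logarithmic
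asymptotics for a large class of limit variables, and Le Gall \cite{LG}
recently proved a large deviation principle for the Brownian continuum
random tree, with rate twice the square of the total length. Both works
use the coding of the limit by a Brownian excursion.

Much less is known about the other basic random spanning tree of the
complete graph, the minimum spanning tree $M_n$. Addario-Berry, Broutin
and Reed \cite{ABR} showed that its diameter has order $n^{1/3}$.
Addario-Berry, Broutin, Goldschmidt and Miermont \cite{ABGM} proved that
$n^{-1/3}M_n$ converges to a random compact real tree $\cM$, and Broutin
and Marckert \cite{BM} constructed $\cM$ from a Brownian motion with
parabolic drift. To our knowledge, neither the law nor the logarithmic
tail asymptotics of the diameter of $\cM$, or of the distance between two
random points of $\cM$, has been found.

We determine these tails, together with those of all continuous
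homogeneous functionals of the metric space $\cM$. They have the form
\[
 \P(X>x)=\exp\Bigl[-(1+o(1))\tfrac{\sqrt2}{3}\,(x/\gamma)^{3/2}\Bigr],
 \qquad x\to\infty,
\]
where $\gamma$ is the maximum of the functional over trees of total
length one. For the diameter, $\gamma=1$.

The results come from a large deviation principle, which we prove
directly for the finite trees. In the minimum spanning tree, different
parts of a long path may be built at different times of Kruskal's
algorithm, and the difficulty is to control all such histories at once.
We explore the clusters along the path in \emph{decreasing} order of
time. This makes the exploration Markovian, and a one-line inequality
(Lemma~\ref{Lprofile}) then shows that a single time is optimal.

\begin{remark}
Fill and Janson \cite[Section~1]{FJ} single out deviations for trees of
finite size as more interesting than tails of the limit. For $M_n$ we
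obtain these in the whole range, from just above $n^{1/3}$ up to $n$.
\end{remark}

\begin{remark}
The exponent $3/2$ also appears in the upper bound of Nachmias and Peres
\cite{NP} for the diameter of a critical random graph. The treatment of
heavy edges in Lemma~\ref{Lheavy} is a quantitative version of the
multiscale argument of \cite{ABR}. The exploration of components and the
counting of tree components are classical; see \cite{JLR}. Exact formulas
for the probability that a given tree is the minimum spanning tree are
studied in \cite{Babson}.
\end{remark}

Section~\ref{Stheorem} contains the statements. The variational problem
behind the rate is solved in Section~\ref{Srate}, examples are given in
Section~\ref{Sex}, and the theorems are proved in Section~\ref{Sproof}.

\section{A general theorem}\label{Stheorem}

\subsection{Some notation}

Give the edges of $K_n$ independent weights, uniform on $[0,n]$. (Any
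continuous law gives the same tree.) We regard the minimum spanning tree
$M_n$ as a real tree in which every edge has length $1$. Let $G_c$ be the
graph of edges of weight at most $c$; it is a copy of $G(n,c/n)$.

Let $\bbT$ be the space of compact real trees with the Gromov--Hausdorff
metric, and let $tT$ be $T$ with distances multiplied by $t$. Let
$\Lambda_q(T)$ be the greatest length of a subtree spanned by $q$ points,
and let $|T|:=\sup_q\Lambda_q(T)$ be the total length.

\begin{fact}[{\cite[Theorem 1.1]{ABGM}}]\label{Flimit}
Equip $M_n$ with the uniform measure on its vertices. Then $n^{-1/3}M_n$
converges in distribution, in the Gromov--Hausdorff--Prokhorov topology,
to a random compact real tree $\cM$ carrying a probability measure.
\end{fact}

We measure distances on a scale $k=k_n$ and consider two cases. In the
\emph{moderate case}, $k/n^{1/3}\to\infty$ and $k/n\to0$. In the
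\emph{linear case}, $k=n$. In both we put
\[
 \eps:=\sqrt{k/n},\qquad s:=k^{3/2}n^{-1/2}=\eps k=\eps^3n\to\infty .
\]
Define $I_0(L):=\frac{\sqrt2}{3}L^{3/2}$ for $0\le L\le\infty$. For
$0\le L\le1$ define
\begin{equation}\label{I1}
 I_1(L):=m+L+(1-L)\ln(1-m)+L\ln(1-m/2),\qquad
 m:=\frac{\sqrt{L^2+8L}-L}{2},
\end{equation}
with $0\ln0=0$, and let $I_1(L):=\infty$ for $L>1$. We write $I$ for $I_0$
in the moderate case and for $I_1$ in the linear case. We call $L$
\emph{admissible} if $0<L<\infty$ and, in the linear case, $L<1$.

Random elements $Y_n$ satisfy the \emph{large deviation principle} (LDP)
with speed $s$ and good rate function $J$ if the sets $\{J\le r\}$,
$r<\infty$, are compact and, for closed $F$ and open $O$,
\[
 \limsup s^{-1}\ln\P(Y_n\in F)\le-\inf_FJ,\qquad
 \liminf s^{-1}\ln\P(Y_n\in O)\ge-\inf_OJ .
\]

\subsection{The main result}

\begin{theorem}\label{T1}
\textup{(i)} In both the moderate and the linear case, $k^{-1}M_n$
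satisfies the LDP in $\bbT$ with speed $s$ and good rate function
$T\mapsto I(|T|)$.

\textup{(ii)} As $x\to\infty$, $x^{-1}\cM$ satisfies the LDP in $\bbT$
with speed $x^{3/2}$ and good rate function
$T\mapsto\frac{\sqrt2}{3}|T|^{3/2}$.
\end{theorem}

The next theorem is the counterpart of \cite[Theorem 2.1]{FJ}.

\begin{theorem}\label{T2}
Let $\Phi:\bbT\to[0,\infty)$ be continuous and not identically $0$, with
$\Phi(tT)=t\Phi(T)$ for $t>0$. Put $X:=\Phi(\cM)$ and
\[
 \gamma:=\max\{\Phi(T):|T|\le1\}.
\]
Then $0<\gamma<\infty$ and
\begin{alignat}{2}
 -\ln\P(X>x)&\sim\tfrac{\sqrt2}{3}(x/\gamma)^{3/2}
   &\qquad&\text{as $x\to\infty$},\label{a}\\
 \ln\E e^{tX}&\sim\tfrac23\gamma^3t^3&&\text{as $t\to\infty$},\label{b}\\
 (\E X^r)^{1/r}&\sim\gamma\bigl(\sqrt2\,r/e\bigr)^{2/3}
   &&\text{as $r\to\infty$}.\label{c}
\end{alignat}
Moreover, as $n\to\infty$,
\begin{alignat}{2}
 -\ln\P(\Phi(M_n)>k)&\sim\tfrac{\sqrt2}{3}(k/\gamma)^{3/2}n^{-1/2}
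   &\qquad&\text{in the moderate case},\label{d}\\
 -\ln\P(\Phi(M_n)>xn)&\sim I_1(x/\gamma)\,n&&\text{for $0<x<\gamma$}.\label{e}
\end{alignat}
\end{theorem}

\begin{remark}
The lower bounds come from an explicit scenario. To obtain a subtree with
$xn^{1/3}$ edges, where $1\ll x\ll n^{2/3}$, take
$c\approx1+\sqrt{x/2}\,n^{-1/3}$. Ask that the largest component of $G_c$
have about its usual size $\sqrt{2x}\,n^{2/3}$, but be a tree containing a
subtree of the required shape.
\end{remark}

\subsection{An extension}

The distance between two given vertices is not a function of the metric
space alone, so it needs a separate statement.

\begin{theorem}\label{T3}
The formulas \eqref{a}--\eqref{e} hold with $\gamma=1$ if $\Phi(M_n)$ is
replaced by the distance in $M_n$ between the vertices $1$ and $2$, and
$X$ by the distance between two independent points chosen from the
measure on $\cM$.
\end{theorem}

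\section{Finding the rate}\label{Srate}

For $x>0$ and $0\le u\le1$ put
\begin{gather*}
 \varphi(x):=x-1-\ln x\ge0,\qquad g(u):=u+(1-u)\ln(1-u),\\
 f(u):=g(u)+u\ln(1-u/2).
\end{gather*}
Then $f(0)=f'(0)=0$ and
\begin{equation}\label{f}
 f'(u)=\varphi\Bigl(\frac{1-u}{1-u/2}\Bigr),\qquad
 f''(u)=\frac{u}{(1-u)(2-u)^2}\ge\frac u4 .
\end{equation}
Thus $f$ is convex, $f(u)\ge u^3/24$, and $f(u)\sim u^3/24$ as $u\to0$.

In the first lemma, $c(u)$ will be the weight threshold in use when a
fraction $u$ of the vertices has been explored.

\begin{lemma}\label{Lprofile}
If $0<\mu\le1$ and $c:[0,\mu]\to(0,\infty)$ is nonincreasing, then
\[
 \int_0^\mu\varphi\bigl(c(u)(1-u)\bigr)\dd u\ge f(\mu),
\]
with equality for the constant $c=1/(1-\mu/2)$.
\end{lemma}

\begin{proof}
Let $\bar c$ be the average of $c$. Since $c(u)$ and $1-u$ are both
nonincreasing, Chebyshev's inequality gives
$\int_0^\mu c(u)(1-u)\dd u\ge\mu\bar c(1-\mu/2)$. Jensen's inequality gives
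$\int_0^\mu\ln c\le\mu\ln\bar c$, and $-\int_0^\mu\ln(1-u)\dd u=g(\mu)$.
So the integral is at least $f(\mu)+\mu\varphi(\bar c(1-\mu/2))$, with
equality when $c$ is constant.
\end{proof}

For admissible $L$ we define two parameters $a$ and $m$. In the moderate
case, $a:=\sqrt{L/2}$ and $m:=2a\eps$. In the linear case, $m$ is given by
\eqref{I1} and $e^{-a}:=1-L/m$. In that case $L=m^2/(2-m)$, so $L<m<1$ and
$e^{-a}=(1-m)/(1-m/2)$.

\begin{lemma}\label{Lsaddle}
For admissible $L$,
\begin{align}
 aLs-n\max_{0\le\mu\le1}\bigl[\mu\varphi(e^{-a\eps})-f(\mu)\bigr]
   &\ge I(L)\,s,\label{dual}\\
 nf(m)+mn\,g\Bigl(\frac{Lk}{mn}\Bigr)&=(I(L)+o(1))\,s.\label{primal}
\end{align}
Where it is finite, $I$ is continuous and strictly increasing.
\end{lemma}

\begin{proof}
In the moderate case, $\varphi(e^{-a\eps})\le a^2\eps^2/2$ and
$f(\mu)\ge\mu^3/24$. So the maximum is at most $\frac23a^3\eps^3$, and
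$aL-\frac23a^3=I_0(L)$. Since $g(u)\sim u^2/2$ as $u\to0$, the left side
of \eqref{primal} is asymptotic to $(a^3/3+L^2/(4a))s=I_0(L)s$.

In the linear case, \eqref{f} gives $f'(m)=\varphi(e^{-a})$, so the
maximum is attained at $\mu=m$. Both left sides then equal
$n[f(m)+L+(m-L)\ln(1-L/m)]=nI_1(L)$. Finally, differentiation gives
$I_1'(L)=a>0$ on $(0,1)$, and \eqref{I1} is continuous on $[0,1]$.
\end{proof}

\section{Applications}\label{Sex}

\begin{example}[Diameter and height]
We have $\diam T\le|T|$, with equality only for a segment. So $\gamma=1$
for the diameter, and
\[
 -\ln\P(\diam\cM>x)\sim\tfrac{\sqrt2}{3}x^{3/2}.
\]
The minimizer of the rate is unique. Hence, in the moderate case,
$k^{-1}M_n$ conditioned on $\diam M_n>k$ converges in probability to a
segment of length one. The height of $M_n$ seen from vertex $1$ lies
between the diameter and the distance from $1$ to $2$. By
Theorem~\ref{T3}, it satisfies \eqref{d} and \eqref{e} with $\gamma=1$.
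\end{example}

\begin{example}[Hamiltonian paths]
Since $I_1(1)=2-\ln2$,
\[
 \P(M_n\text{ is a path})=\bigl(2e^{-2}+o(1)\bigr)^n .
\]
The upper bound is \eqref{e} with $x\uparrow1$. For the lower bound, $G_2$
is a spanning path with probability
$\frac12n!\,(2/n)^{n-1}(1-2/n)^{\binom n2-n+1}$. For the uniform spanning
tree the corresponding probability is $(e^{-1}+o(1))^n$.
\end{example}

\begin{example}[Several points]
Fix $q\ge2$. For $\Phi=\Lambda_q$ we have $\gamma=1$. Next, let $\Phi(T)$
be the largest $r$ such that $T$ has $q$ points at mutual distances at
least $r$. Such points span a length of at least $qr/2$, with equality for
a star. So $\gamma=2/q$ and $-\ln\P(\Phi(\cM)>x)\sim(qx)^{3/2}/6$.
\end{example}

Theorem~\ref{T1} does not record the mass measure, so two of the
functionals considered in \cite{FJ} remain open for this model.

\begin{problem}
Find the logarithmic tail asymptotics of the limiting total path length
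and Wiener index of $M_n$.
\end{problem}

\section{Proof of Theorems \ref{T1}, \ref{T2} and \ref{T3}}\label{Sproof}

We write $(n)_j:=n(n-1)\cdots(n-j+1)$. The letters $C$ and $\kappa$ denote
positive constants that do not depend on $n$, and $n$ is always large. We
use two standard facts.

\begin{fact}\label{Fmst}
The path in $M_n$ between two vertices minimizes the largest weight among
all paths between them. In particular, every component of $G_c$ induces a
subtree of $M_n$ whose edges belong to $G_c$.
\end{fact}

\begin{fact}[{\cite[Chapter 2]{Grimmett}}]\label{Fcorr}
Bounded increasing functions of independent variables are nonnegatively
correlated (Harris's inequality). In $G(N,p)$, the probability that several
increasing events occur on disjoint sets of edges is at most the product
of their probabilities (the BK inequality).
\end{fact}

\subsection{Estimates for random graphs}

\begin{lemma}\label{Lpaths}
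Let $h\ge1$ be an integer.

\textup{(i)} The probability $\pi_h$ that a given vertex of $G(N,p)$ starts
a path with $h$ edges is at most $C(1/h+(Np-1)_+)$.

\textup{(ii)} If $Np\le b\le1$, then $G(N,p)$ contains a path with $6h$
edges with probability at most $CNh^{-3}b^{3h}$.
\end{lemma}

\begin{proof}
(i): We may assume that $N\ge2$ and $Np=1+t\in[1,2]$. Splitting according
to the first edge and using Harris's inequality, we get
$\pi_h\le1-(1-p\pi_{h-1})^N$. For $y\in[0,1]$ we have
$1-(1-py)^N\le(1+t)y-y^2/12$. Induction now gives $\pi_h\le24(t+1/h)$.

(ii): Such a path has more than $h$ subpaths with $3h$ edges that extend
by $h$ further edges at both ends. By (i) and the BK inequality, the
expected number of these is at most $Nb^{3h}(C/h)^2$.
\end{proof}

The \emph{cluster} of a set of vertices is the union of the components
that meet it. To explore it in $G(N,p)$, declare the given vertices
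discovered. At each step, treat one discovered vertex by revealing its
edges to the undiscovered vertices. We may attach to every vertex an
independent sequence of Bernoulli($p$) trials, of which the $j$th is used
at step $j$ if that vertex is still undiscovered. Let $R_j$ be the number
of vertices with a success among their first $j$ trials. It is binomial
with parameters $N$ and $1-(1-p)^j$.

From now on, for a constant $A>0$, we write
\[
 c^*:=e^{A\eps}.
\]

\begin{lemma}\label{Lgiant}
\textup{(i)} For $0<t\le1$, the largest component of $G_{1+t}$ has at
least $3tn/(2+2t)$ vertices with probability at least
$1-Ce^{-\kappa t^3n}$.

\textup{(ii)} Given $A,B,L>0$, there is $A_2$ such that the cluster in
$G_{c^*}$ of any given set of at most $Lk$ vertices has more than
$A_2\eps n$ vertices with probability at most $e^{-Bs}$.
\end{lemma}

\begin{proof}
(i): We may assume that $t^3n$ is large. Put $c=1+t$, and explore the
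components of $G_c$ one after another. If $R_j>j$, the current component
is not finished at step $j$. So it suffices to show that $R_j>j$ whenever
$y:=cj/n\in[0.03t,1.55t]$. In this range
\[
 \frac{y}{1-e^{-y}}\le1+\frac y2+\frac{y^2}{12}\le1+0.98t,
\]
and hence $\E R_j-j\ge\kappa t^2n$. The process
$(\E R_j-R_j)(1-c/n)^{-j}$ is a martingale. At the end of the range it is
a sum of $n$ independent bounded centred variables of variance $O(t)$.
Doob's inequality, applied to the exponential moment in Bernstein's
inequality, bounds the probability that the martingale reaches
$\kappa t^2n$ by $e^{-\kappa't^3n}$.

(ii): In the linear case take $A_2=1$. In the moderate case put
$j=\lfloor A_2\eps n\rfloor$. If the cluster has more than $j$ vertices,
then $R_j>j-Lk$. On the other hand,
\[
 \E R_j\le c^*j-(c^*j)^2/(3n)\le j+(2AA_2-A_2^2/3)k .
\]
For large $A_2$, Chernoff's bound therefore gives probability at most
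$\exp(-\kappa A_2^4k^2/j)\le\exp(-\kappa A_2^3s)$, with $\kappa$ absolute.
\end{proof}

The next lemma allows us to ignore edges heavier than $c^*$.

\begin{lemma}\label{Lheavy}
Given $\eta\in(0,1/3)$ and $B>0$, there is $A$ such that, with probability
at least $1-e^{-Bs}$, all vertices are within distance $\eta k$ in $M_n$
of one component of $G_{c^*}$.
\end{lemma}

\begin{proof}
Consider first the linear case. If no component has $(1-\eta)n$ vertices
or more, then some union of components has between $\eta n$ and
$(1-\eta)n$ vertices. This has probability at most
$2^ne^{-c^*\eta(1-\eta)n}$, which suffices.

In the moderate case put $t_j=0.9^j$ for $j\in\mathbb Z$. Let $J$ be least
with $t_{J-1}\le A\eps$, so that $t_J>0.81A\eps$. For $0\le j\le J$, let
$\cC_j$ be the largest component of $G_{1+t_j}$, with ties broken by least
label. Let $\cD_j$ be the component of $G_{1+t_{j-1}}$ containing $\cC_j$,
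and put $h_j=\lceil\eta k(t_J/t_j)^{1/2}/300\rceil$. Consider the events
\begin{enumerate}
\item[(a)] $|\cC_j|\ge3t_jn/(2+2t_j)$ for $0\le j\le J$;
\item[(b)] $\cC_j\subseteq\cD_{j-1}$ for $1\le j\le J$;
\item[(c)] $G_{1+t_{j-2}}$ has no path with $6h_j$ edges outside $\cC_j$,
 for $1\le j\le J$;
\item[(d)] all vertices are within distance $\eta k/2$ of $\cC_0$ in $M_n$.
\end{enumerate}
If (b) and (c) hold, then $\cD_j\subseteq\cD_{j-1}$, and by
Fact~\ref{Fmst} every vertex of $\cD_{j-1}$ is within distance $6h_j$ of
$\cD_j$ in $M_n$. We have $\sum_j6h_j\le\eta k/2$, and $\cD_J$ lies in a
component of $G_{c^*}$. So it suffices to bound the probability that one
of (a)--(d) fails.

By Lemma~\ref{Lgiant}(i), (a) fails at $j$ with probability at most
$Ce^{-\kappa t_j^3n}$. Suppose that $\cC_j$ and $\cC_{j-1}$ have the sizes
in (a) and are not nested. Given $G_{1+t_j}$ and $G_{1+t_{j-1}}$, the
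probability that no edge of $G_{1+t_{j-2}}$ joins them is again at most
$e^{-\kappa t_j^3n}$. These bounds sum to at most $Ce^{-\kappa A^3s}$.

Given the vertex set $\cC_j$, the weights of the edges outside it are
independent weights conditioned on an increasing event. By Harris's
inequality we may drop this conditioning when bounding the probability of
a decreasing event. If $\cC_j$ has the size in (a), then
\[
 (1+t_{j-2})(1-|\cC_j|/n)\le(1+\tfrac54t_j)\frac{1-t_j/2}{1+t_j}\le1-t_j/4 .
\]
Put $\theta_j=(t_j/t_J)^{1/2}$, and note that $n\le k^3$. By
Lemma~\ref{Lpaths}(ii), (c) then fails at $j$ with probability at most
$C\eta^{-3}\theta_j^3\exp(-\kappa\eta As\theta_j)$. The sum over $j$ is at
most $C\eta^{-3}e^{-\kappa\eta As}$.

For (d), condition on $\cC_0$, where $|\cC_0|\ge3n/4$. For $v\notin\cC_0$
let $\lambda_v$ be the least weight of an edge from $v$ to $\cC_0$. These
variables are independent of each other and of the weights outside
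$\cC_0$, and $\E\lambda_v\le2+4/3$. By Fact~\ref{Fmst}, the first edge on
the path in $M_n$ from $v$ to $\cC_0$ has weight at most $\lambda_v$. So if
some vertex is at distance more than $j$ from $\cC_0$, there is a path
$v_0,\dots,v_j$ outside $\cC_0$ in which $v_{i-1}v_i$ has weight at most
$\lambda_{v_i}$ for every $i$. Dropping the conditioning as before, we
bound the probability of this by $n(n/4)^j(10/(3n))^j=n(5/6)^j$. Thus (d)
fails with probability at most $e^{-\kappa\eta k}$, and $k/s\to\infty$. The
constants $\kappa$ do not depend on $A$, so a large $A$ completes the proof.
\end{proof}

\begin{lemma}\label{Lcluster}
Let $Z$ be the size of the cluster of $j\ge1$ given vertices in $G(N,p)$,
and put $x=Np>0$. For $w>0$ and $D>0$,
\[
 \E\Bigl[(x/w)^{j}
 \exp\bigl\{Z\bigl(\varphi(x)-\varphi(w)-pD(1-w/x)_+\bigr)\bigr\};\,Z\le D\Bigr]\le1 .
\]
\end{lemma}

\begin{proof}
Put $z=w/x$. Suppose that $U_i$ vertices are undiscovered before step $i$
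of the exploration, and that this step discovers $\xi_i$ of them. The
products of the factors $z^{\xi_i}e^{-pU_i(z-1)}$ form a supermartingale,
which we stop after the last step, step $Z$. We have $\sum_i\xi_i=Z-j$. If
$Z\le D$, then $N-D\le U_i\le N$, so $pU_i(z-1)\le w-x+pD(1-z)_+$. It
remains to note that $\ln z-w+x=\varphi(x)-\varphi(w)$.
\end{proof}

\subsection{The upper bound}

Fix $A$. For a tree $H\subseteq K_n$, let $G_c^H$ be $G_c$ with the edges
of $H$ removed. For an edge $e$ of $H$, consider the least $c$ for which a
path in $G^H_c$ joins the two components of $H-e$, and let $c_e$ be the
minimum of this number and $c^*$. The variables $c_e$ are increasing
functions of the weights outside $H$. By Fact~\ref{Fmst},
\begin{equation}\label{necessary}
 H\subseteq M_n\cap G_{c^*}\quad\Longrightarrow\quad
 \text{every edge $e$ of $H$ has weight at most $c_e$}.
\end{equation}
Given the weights outside $H$, the event on the right has probability
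$\prod_e(c_e/n)$. Put
\[
 W(H):=\frac{(n)_{|V(H)|}}{n^{|V(H)|}}\,\E\prod_{e\in E(H)}c_e .
\]
The following estimate is the heart of the proof.

\begin{proposition}\label{PW}
Fix $A$ and $q$. If $H=H_n$ has at most $q$ leaves and $|E(H)|/k\to L$,
with $L$ admissible, then $\ln W(H)\le-(I(L)-o(1))s$.
\end{proposition}

\begin{proof}
Fix a small $\eta>0$. The constants implicit in $O(\eta)$ depend only on
$L$ and $A$. Put $B=I(L)+AL+1$ and $A_1=B/\eta$, and take $A_2$ from
Lemma~\ref{Lgiant}(ii), with $L+1$ in place of $L$. A small $\delta>0$,
depending only on these constants, will be fixed in Step~4. Put
$D=\delta\eps n$.

\smallskip\noindent\emph{Step 1: moving the thresholds to the vertices.}
Divide the edges of $H$ into a bounded number of paths, called
\emph{pieces}. Each piece has at most $\eta\delta k/A_2$ edges, and its
interior vertices have degree $2$ in $H$. An interior vertex $v$ cuts its
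piece into two parts. Take the maximum of $c_e$ over each part, and let
$\tau_v$ be the smaller of the two maxima. Then $\tau_v$ is unimodal along
each piece.

In each piece choose an edge with the largest $c_e$, and match every other
edge $e$ with its endpoint $v$ nearer to the chosen edge. This matching
uses each interior vertex once, and $c_e\le\tau_v$. Hence
\begin{equation}\label{edgevertex}
 \prod_ec_e\le(c^*)^{\#\text{pieces}}\prod_v\tau_v .
\end{equation}

Let $\Gamma$ be the set of numbers $e^{(j\eta-A_1)\eps}$, $j=0,1,\dots$,
that are less than $c^*$. Its size is bounded. Let $\hat\tau_v$ be the
largest element of $\Gamma$ that is less than $\tau_v$, or $0$ if there is
none. We claim:
\begin{quote}
$(*)$ If $\hat\tau_v=c>0$ and $u\in V(H)$ is connected to $v$ in $G^H_c$,
then $u$ is interior to the same piece as $v$, and $\hat\tau_u=c$.
\end{quote}
Indeed, every edge on the path in $H$ from $u$ to $v$ has $c_e\le c$, while
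both maxima defining $\tau_v$ exceed $c$. So $u$ lies between the edges
where these maxima are attained, and $\tau_u=\tau_v$.

\smallskip\noindent\emph{Step 2: coarse graining.}
We always have $\prod_ec_e\le e^{(AL+o(1))s}$. If at least $\eta k$
vertices have $\hat\tau_v=0$, then \eqref{edgevertex} improves this bound
by a factor $e^{-Bs}$. The event that the cluster of $V(H)$ in $G_{c^*}$
has more than $A_2\eps n$ vertices has probability at most $e^{-Bs}$.
These two events therefore contribute at most $e^{-I(L)s}$ to $W(H)$.
Assume that neither occurs.

Divide the interior of each piece deterministically into \emph{blocks} of
consecutive vertices. By unimodality, $\hat\tau$ is nonconstant on at most
$2|\Gamma|$ blocks of each piece. So we can choose a bounded number of
blocks in such a way that the nonconstant ones always contain at most
$\eta k$ vertices in all. Discard these blocks, and also those on which
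$\hat\tau=0$.

Unite the remaining blocks that lie in the same piece and have the same
value of $\hat\tau$. We call such a union a \emph{group}, and the common
value $c$ its \emph{threshold}. The cluster of a group means its cluster
in $G^H_c$. The clusters of different groups are disjoint. Otherwise the
two groups would be connected at the larger of their thresholds, contrary
to $(*)$. Hence at most $A_2/\delta$ of the clusters have more than $D$
vertices. Discard the corresponding groups; they contain at most $\eta k$
vertices in all.

Call the list of remaining groups $V_1,\dots,V_J$, with thresholds
$c_1\ge\dots\ge c_J$, the \emph{pattern}. The number of possible patterns
is bounded. Put $k_i=|V_i|$ and $K=\sum_ik_i$. Then
$|E(H)|-4\eta k\le K\le|E(H)|$, and \eqref{edgevertex} gives
\[
 \prod_ec_e\le e^{O(\eta)s}\prod_ic_i^{k_i}.
\]

For a fixed pattern, let $\mathcal E$ be the event that the clusters of
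the sets $V_i$ in the graphs $G_{c_i}$ are disjoint, have at most $D$
vertices each, and have at most $A_2\eps n$ vertices in all. When this
pattern occurs, so does the corresponding event for the graphs
$G^H_{c_i}$. Independently of the latter event, all edges of $H$ are
heavier than $c^*$ with probability at least $e^{-2c^*}$, and then
$G^H_{c_i}=G_{c_i}$. So the pattern has probability at most
$C\P(\mathcal E)$. It therefore suffices to show, for every possible
pattern, that
\begin{equation}\label{goal}
 Q:=(n)_K\P(\mathcal E)\prod_i(c_i/n)^{k_i}\le e^{-(I(L)-O(\eta))s}.
\end{equation}

\smallskip\noindent\emph{Step 3: exploring in decreasing order.}
By symmetry, $(n)_K\P(\mathcal E)$ is the expected number of ways to place
the vertices of $V_1,\dots,V_J$ in $K_n$ so that $\mathcal E$ occurs. We
place the groups in order, exploring each cluster before placing the next
group.

Suppose that the first $i-1$ clusters have sizes $Z_1,\dots,Z_{i-1}$, and
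put $N_i=n-Z_1-\dots-Z_{i-1}$. The group $V_i$ must avoid these clusters,
so it can be placed in at most $N_i^{k_i}$ ways. Since the thresholds are
nonincreasing, no edge of $G_{c_i}$ leaves the earlier clusters. The
weights among the other $N_i$ vertices have not been examined. Thus, given
the past, $Z_i$ is distributed as the size of the cluster of $k_i$
vertices in $G(N_i,c_i/n)$. With $x_i:=c_iN_i/n$ we obtain
\[
 Q\le\E\Bigl[\prod_ix_i^{k_i};\ \mathcal F\Bigr],
\]
where $\mathcal F$ is the event that $k_i\le N_i$ and $Z_i\le D$ for all
$i$, and $\sum_iZ_i\le A_2\eps n$.

Take $w=e^{-a\eps}$, with $a$ as in Section~\ref{Srate}. Then
$(1-w/x_i)_+\le(a+A)\eps$. Applying Lemma~\ref{Lcluster} successively for
$i=J,\dots,1$ gives
\begin{equation}\label{Q}
 Q\le w^K\sup_{\mathcal F}\,
 \exp\Bigl\{\sum_iZ_i\bigl(\varphi(w)-\varphi(x_i)\bigr)+c^*(a+A)A_2\delta s\Bigr\}.
\end{equation}

\smallskip\noindent\emph{Step 4: optimizing.}
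Fix an outcome in $\mathcal F$ and put $\mu=\sum_iZ_i/n$. For $u$ in the
interval $[1-N_i/n,\,1-N_{i+1}/n)$ put $c(u)=c_i$ and $x(u)=c(u)(1-u)$.
The function $c$ is nonincreasing, so Lemma~\ref{Lprofile} gives
$\int_0^\mu\varphi(x(u))\dd u\ge f(\mu)$. On the $i$th interval we have
$0\le x_i-x(u)\le c^*\delta\eps$ and
\[
 \varphi(x(u))-\varphi(x_i)=\ln\frac{x_i}{x(u)}-(x_i-x(u)).
\]
In the linear case this is at most $\ln(1+\delta/(1-u))$, whose integral
over $[0,1]$ tends to $0$ with $\delta$. In the moderate case it is at most
$(x_i-x(u))(1/x(u)-1)\le4(A_1+A_2)\delta\eps^2$, and $\mu\le A_2\eps$. So
in both cases we can fix $\delta$ so small that
\[
 \sum_iZ_i\varphi(x_i)\ge nf(\mu)-\eta s
\]
and the last term in the exponent in \eqref{Q} is at most $\eta s$. Hence
\[
 \ln Q\le-aLs+n\max_{0\le\mu\le1}\bigl[\mu\varphi(w)-f(\mu)\bigr]+O(\eta)s .
\]
Now \eqref{dual} gives \eqref{goal}. Since $\eta$ is arbitrary, the
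proposition follows.
\end{proof}

A direct union bound over $H$ would lose a power of $n$, which is too much
when $s$ grows slowly. We recover it by attaching a long arm to each leaf.

\begin{proposition}\label{Pupper}
For fixed $q\ge2$ and admissible $L$,
\[
 \P\bigl(\Lambda_q(M_n)\ge Lk\bigr)\le e^{-(I(L)-o(1))s}.
\]
\end{proposition}

\begin{proof}
Fix a small $\eta>0$, and take $A$ from Lemma~\ref{Lheavy} with
$B=I(L)+1$. Suppose that the conclusion of that lemma holds, and that
$M_n$ has a subtree with at most $q$ leaves and at least $Lk$ edges. Each
of its edges outside the distinguished component lies on the path from one
of its leaves to that component. So $M_n\cap G_{c^*}$ contains a tree with
at most $q$ leaves and exactly $\lceil(L-q\eta)k\rceil$ edges.

Put $h=\lfloor\eta k/4\rfloor$. As long as this tree is not a path and has
a leaf at distance less than $4h$ from the nearest branch point, delete
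the path between the two. Let $r\in[2,q]$ be the final number of leaves.
Now shorten the tree at each leaf by between $h+1$ and $2h$ edges. We
obtain $h^r$ different trees $H$ with the following properties:
\begin{itemize}
\item $H$ has $r$ leaves and between $(L-3q\eta)k$ and $Lk$ edges;
\item $H\subseteq M_n\cap G_{c^*}$;
\item $G^H_{c^*}$ contains $r$ disjoint paths with $h$ edges, one starting
 at each leaf of $H$.
\end{itemize}

For a given $H$, the third property is a decreasing event of the weights
outside $H$. By Lemma~\ref{Lpaths}(i) and the BK inequality, its
probability is at most $(C\eps)^r$, because $1/k\le\eps$. By
\eqref{necessary} and Harris's inequality, the second and third properties
hold together with probability at most $(C\eps)^r\E\prod_e(c_e/n)$.

There are at most $Ck^{2r-3}$ isomorphism classes of trees with the first
property, and each has at most $(n)_{|V(H)|}$ copies in $K_n$. Markov's
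inequality therefore bounds the probability in question by
\[
 e^{-Bs}+C\sum_{r=2}^qh^{-r}k^{2r-3}\eps^r\,n\max_HW(H)
 \le e^{-Bs}+C\sum_{r=2}^qs^{r-2}\max_HW(H),
\]
where we used $\eps k=s$ and $k^3/n=s^2$. Proposition~\ref{PW}, applied
along subsequences, shows that
$\max_HW(H)\le e^{-(I(L-3q\eta)-o(1))s}$. Let $\eta\to0$.
\end{proof}

\subsection{The lower bound}

\begin{proposition}\label{Plower}
Let $T$ be a real tree with $q\ge2$ leaves and all branch points of degree
$3$. Let its edge lengths $\ell_1,\dots,\ell_{2q-3}>0$ have admissible sum
$L$. With probability at least $e^{-(I(L)+o(1))s}$, the tree $M_n$ has a
subtree obtained from $T$ by replacing the $i$th edge by a path with $j_i$
edges, where $\ell_ik\le j_i\le\ell_ik+k/\sqrt s$ for all $i$.
\end{proposition}

\begin{proof}
Take $m$ as in Section~\ref{Srate}, so that $m$ has order $\eps$. Put
$c=1/(1-m/2)$ and $p=c/n$. Consider integers $r$ with
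$mn\le r\le mn+\eps n/\sqrt s$, and write $\mu=r/n$. The expected number of
tree components of $G_c$ with $r$ vertices is
\[
 \binom nr r^{r-2}p^{r-1}(1-p)^{r(n-r)+\binom r2-r+1}
 \ge\kappa nr^{-5/2}e^{-n[f(\mu)+\mu\varphi(c(1-\mu/2))]} .
\]
Here we used Stirling's formula and $(n)_r\ge n^re^{-ng(r/n)}$. The
exponent is $-nf(m)+o(s)$, and the prefactors sum over $r$ to at least
$\kappa/s$. So the expected number of tree components with size in our
range is at least $e^{-nf(m)-o(s)}$.

Condition on a set $\cC$ of size $r$ being the vertex set of a tree
component. This component is a uniform labelled tree, it is a subtree of
$M_n$, and the weights outside $\cC$ are unaffected. Put $c'=c(1+m/4)$.
Since $c'(1-m)\le1-m/4$, the component of a given vertex in the
restriction of $G_{c'}$ to the complement of $\cC$ has mean size at most
$4/m$. So with probability at least $1-16/(m^3n)=1-o(1)$,
\begin{equation}\label{alone}
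 \text{this restriction has no component with $mn/2$ or more vertices.}
\end{equation}
At most one set $\cC$ of the sizes considered can be a component and
satisfy \eqref{alone}. We may therefore add probabilities over $\cC$.

Fix $q$ vertices of $\cC$ and identify them with the leaves of $T$. Put
$K=\sum_ij_i$. A given tree with $K$ edges lies in $(K+1)r^{r-K-2}$ of the
$r^{r-2}$ trees on $\cC$. So the $q$ vertices span the prescribed subtree,
with given lengths $j_i$, with probability
\begin{equation}\label{cayley}
 (r-q)_{K+1-q}\,(K+1)\,r^{-K}\ge Kr^{1-q}e^{-rg((K+1)/r)} .
\end{equation}
There are at least $\kappa(k/\sqrt s)^{2q-3}$ choices of the $j_i$, and
$k^2/r$ has order $s$. Hence \eqref{cayley} sums to at least
$\exp[-mn\,g(Lk/(mn))-o(s)]$. The result follows from \eqref{primal}.
\end{proof}

\subsection{Completion of the proofs}

\begin{proof}[Proof of Theorem~\ref{T1}]
The length spanned by $q$ points of a real tree is half the length of the
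shortest closed tour through them. So $\Lambda_q$ is continuous on $\bbT$,
and $|T|$ is lower semicontinuous. Moreover, an $\eta$-separated subset of
$T$ has at most $2|T|/\eta+1$ points. By Gromov's compactness criterion,
$\cK_R:=\{T:|T|\le R\}$ is compact. Thus the rate functions are good.

(i): Let $F$ be closed and let $0<R<\inf_{T\in F}|T|$. Then $F$ is at
distance more than some $\eta>0$ from $\cK_R$. Take an integer
$q\ge R/\eta+2$, and suppose that $\Lambda_q(T)\le R$. Start from one point
of $T$, and repeatedly add a point at distance more than $\eta$ from the
subtree spanned so far. Each addition increases the length by more than
$\eta$, so the process stops with fewer than $q$ points. Hence $T$ is
within distance $\eta$ of $\cK_R$, and $T\notin F$. It follows that
\[
 \P(k^{-1}M_n\in F)\le\P\bigl(\Lambda_q(M_n)>Rk\bigr).
\]
In the linear case the right side is $0$ if $R\ge1$. Otherwise
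Proposition~\ref{Pupper} applies. Letting $R$ increase gives the upper
bound.

Every tree of finite rate is a limit of trees as in
Proposition~\ref{Plower} whose rates converge to its own. So it suffices
to prove the lower bound for a neighbourhood of such a tree $T$. Let
$\eta>0$ be small enough that $L+\eta$ is admissible. Suppose that $M_n$
contains the subtree in Proposition~\ref{Plower}, and also a point at
distance more than $\eta k$ from it. Then $\Lambda_{q+1}(M_n)\ge(L+\eta)k$.
Since $I(L+\eta)>I(L)$, Proposition~\ref{Pupper} shows that this has
negligible probability compared with $e^{-(I(L)+o(1))s}$. Hence $k^{-1}M_n$
is within distance $2\eta$ of $T$ with probability at least
$e^{-(I(L)+o(1))s}$.

(ii): Let $x_j\to\infty$. By Fact~\ref{Flimit} we can choose an increasing
sequence $n_j\ge x_j^3$ and couplings in which $n_j^{-1/3}M_{n_j}$ and
$\cM$ are within distance $1$, except with probability $e^{-x_j^2}$. Part
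(i) holds along any subsequence of $n$. With $k=x_jn_j^{1/3}$ we are in
the moderate case, and $s=x_j^{3/2}$. The sequences $k^{-1}M_{n_j}$ and
$x_j^{-1}\cM$ are exponentially equivalent at this speed, so they satisfy
the same LDP \cite[Theorem 4.2.13]{DZ}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
The maximum $\gamma$ exists because $\cK_1$ is compact. It is positive
because trees of finite length are dense in $\bbT$. By homogeneity, for
$x>0$ the infimum of $|T|$ equals $x/\gamma$ both on the closed set
$\{\Phi\ge x\}$ and on the open set $\{\Phi>x\}$. So \eqref{a}, \eqref{d}
and \eqref{e} follow from Theorem~\ref{T1}. Laplace's method turns
\eqref{a} into \eqref{b} and \eqref{c}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
The upper bounds follow from those for the diameter. For the lower bounds
we return to the proof of Proposition~\ref{Plower}, with $q=2$. In the
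linear case we sum only over sets $\cC$ containing $1$ and $2$, at the cost
of a constant factor, and apply \eqref{cayley} to these two vertices.

In the moderate case we sum over sets $\cC$ containing neither $1$ nor
$2$. Condition on $\cC$ being a tree component of $G_c$, with $|\cC|=r$.
The edges leaving $\cC$ then have independent weights, uniform on $(c,n]$.
We claim that the paths in $M_n$ from $1$ and $2$ to $\cC$ are disjoint
outside $\cC$ with probability at least $1/2-o(1)$.

Run Prim's algorithm from $1$: repeatedly add the lightest edge leaving
the current tree. Stop when it reaches $\cC$, and let $S$ be the set of
vertices visited before then. Consider the first $\lfloor r/2\rfloor$
vertices that the algorithm would visit if $\cC$ were deleted. They are
independent of the edges to $\cC$. So one of them has an edge to $\cC$ of
weight at most $c'$, except with probability $e^{-\kappa s}$. If there is
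such an edge and $|S|>r$, then more than $r/2$ consecutive steps use edges
of weight at most $c'$. Prim's algorithm exhausts each component of
$G_{c'}$ before leaving it, so these steps stay in one component outside
$\cC$, and \eqref{alone} fails. Thus $|S|\le r$ with probability $1-o(1)$.
Since $r=o(n)$, symmetry shows that also $2\notin S$ with probability
$1-o(1)$.

Condition on this run, and start Prim's algorithm from $2$, stopping when
it reaches $\cC\cup S$. The edges from $S$ to the vertices outside
$\cC\cup S$ have independent uniform weights, conditioned to exceed certain
bounds. These bounds are at least the weight of the last edge of the first
run, and so exceed $c$. Raising the weights of these edges can only make it
more likely that the second run ends in $\cC$. If all the bounds were $c$,
it would end in $\cC$ with probability $r/(r+|S|)\ge1/2$, by symmetry. This
proves the claim.

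For $v\notin\cC$, let $y_v$ be the endpoint in $\cC$ of the lightest edge
from $v$ to $\cC$. The $y_v$ are independent and uniform on $\cC$. They are
also independent of the weights of these lightest edges, of the weights
outside $\cC$, and of the tree on $\cC$. The event in the claim and the
event \eqref{alone} are determined by the first two of these. When both
events occur, the paths from $1$ and $2$ thus enter $\cC$ at independent
uniform vertices. The distance from $1$ to $2$ is at least the distance
between these entry points, to which \eqref{cayley} applies. Hence it is at
least $Lk$ with probability at least $e^{-(I(L)+o(1))s}$, for every
admissible $L$. This proves \eqref{d} and \eqref{e}.

By Fact~\ref{Flimit}, $n^{-1/3}$ times the distance from $1$ to $2$
converges in distribution to $X$. The argument for Theorem~\ref{T1}(ii)
now gives \eqref{a}, and \eqref{b} and \eqref{c} follow as before.
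\end{proof}

\end{document}
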